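\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lm}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\proof}{\noindent{\bf Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Morse Index and Equilibria of Type II Vortices\\ in the Abelian Higgs Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the symmetric vortex of degree $n$ in the planar Abelian Higgs model with type II coupling $\lambda>1$. Gustafson and Sigal showed that its Morse index is at least $2(n-1)$, and it has been asked whether this bound is sharp and whether the vortex is nondegenerate when $n\ge3$. For $1<\lambda\le7/6$ we prove both properties in every degree. For every $\lambda>1$ other than an odd square, we prove that the index is $2Kn+O(\sqrt n)$, where $K$ is the number of odd positive integers below $\sqrt\lambda$. The bound therefore fails by a factor of at least two, asymptotically, beyond $\lambda=9$. We also show that, for large $n$ and suitable couplings near $9,25,49,\dots$, there are finite-energy solutions with exactly $n$ simple zeros, all of index $+1$. Thus distinct type II vortices of the same sign can be in equilibrium.
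\end{abstract}

\section{Introduction}

The static Abelian Higgs model on the plane, which is also the Ginzburg--Landau theory of a superconductor, has the energy
\be\label{E}
E_\lm(\psi,A)=\frac12\int_{\R^2}\Big\{|\nabla_A\psi|^2+B^2+\frac\lm4(1-|\psi|^2)^2\Big\}\ud x .
\ee
Here $\psi$ is a complex scalar field, $A$ is a real vector potential, $\nabla_A=\nabla-\ii A$, $B=\curl A$, and $\lm>0$. Its vortices describe flux tubes in superconductors \cite{Ab} and strings in gauge theory \cite{NO}. At $\lm=1$ the field equations reduce to a first-order system \cite{Bo}, and vortices may be placed at arbitrary points \cite{JT}. In the type II regime, $\lm>1$, no such reduction exists. A rotationally symmetric vortex of each degree $n\ge1$ was constructed by Plohr \cite{Pl} and by Berger and Chen \cite{BC}, and its uniqueness has recently been proved by Murakami \cite{Mu}.

Gustafson and Sigal \cite{GS} determined which symmetric vortices are stable, as conjectured in \cite{JT}. For $\lm>1$ the unit vortex is stable and nondegenerate, while the $n$-vortex has at least $2(n-1)$ unstable directions. This number is what one expects from splitting it into $n$ unit vortices. The case $n=2$ was recently shown to be nondegenerate in \cite{Deg2}; for the equation without a gauge field see \cite{dP}. The paper \cite{Deg2} asks whether the vortices with $n\ge3$ and $\lm>1$ are nondegenerate, and whether the bound $2(n-1)$ is their exact Morse index.

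A related question concerns solutions with several zeros. Type II vortices of the same sign repel at long range \cite{GS2}, and numerically two of them repel at every distance \cite{JR}. Ting and Wei \cite{TW} constructed non-radial solutions from widely separated vortices of both signs. To our knowledge it has not been decided whether distinct vortices, all of one sign, can be at rest when $\lm>1$.

This article addresses both questions. Our first result gives the Morse index to leading order in $n$. It is governed by Landau levels. A vortex of large degree is a disk of normal phase carrying almost exactly the field $H_c=\sqrt\lm/2$, a picture proposed by Bolognesi \cite{Bol} and analyzed rigorously by Avadanei and Schlag \cite{AS}. In that disk the $k$th Landau level has energy $(2k+1)H_c-\lm/2$ and holds about $n$ states. It becomes unstable when $\lm$ passes $(2k+1)^2$. The modes of \cite{GS} account for the level $k=0$ only.

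Our second result shows that the bound of \cite{GS} is exact, and the vortex nondegenerate, on an explicit interval of couplings that does not depend on $n$. The proof combines a completion of squares with a weighted inequality which holds under one scalar constraint in each angular sector. Our third result follows a state of a higher Landau level through zero energy and obtains an equilibrium of $n$ vortices of the same sign.

Section 2 recalls the symmetric vortices. Section 3 introduces the fluctuation operator and states the theorems, which are proved in Sections 4--6. Section 7 contains a summary and the questions left open.

\section{The symmetric vortices}

The critical points of \eqref{E} solve
\be\label{GL}
-\nabla_A^2\psi=\frac\lm2(1-|\psi|^2)\psi,\qquad (\partial_2B,-\partial_1B)=\Im(\bar\psi\nabla_A\psi).
\ee
The $n$-vortex is the finite-energy solution
\[
\psi=f(r)\re^{\ii n\theta},\qquad A=n\,a(r)\nabla\theta,\qquad f>0\ \mbox{ for } r>0 .
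\]
We use the following known facts \cite{Pl,BC,GS,Mu}. This solution exists and is unique. It is smooth, with $f=cr^n(1+O(r^2))$, $c>0$, and $a=O(r^2)$ at the origin. For $r>0$ we have $0<f,a<1$ and $f',a'>0$. Finally $1-f$, $1-a$ and their derivatives decay exponentially.

Throughout the paper $\lm>1$ and $\vep=\lm-1$. We introduce the positive functions
\[
w=\frac{1-f^2}2,\qquad y=\frac{f'}f,\qquad v=\frac{n(1-a)}r,\qquad B=\frac{na'}r .
\]
Then $\nabla_A\psi=\psi\,(y\,e_r+\ii v\,e_\theta)$, and \eqref{GL} becomes
\be\label{ode}
y'+\frac yr=v^2-y^2-\lm w,\qquad v'+\frac vr=-B,\qquad B'=-f^2v .
\ee
We also set
\[
d=v-y,\qquad S=v^2-y^2,\qquad N=\lm w-B .
\]
Note that $d=O(r)$ at the origin. From \eqref{ode} we obtain
\be\label{dS}
d'+\frac dr+(v+y)d=N,\qquad (r^2f^2S)'=2r^2f^2(\lm wy-vB).
\ee

\section{The fluctuation operator and the main theorems}

Integrals without a stated domain are taken over $\R^2$. The second variation of $E_\lm$ at the $n$-vortex in the direction $u=(\xi,\alpha)\in H^1$ is
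\[
Q(u)=\int|\nabla_A\xi-\ii\alpha\psi|^2-2\Re\big(\overline{\nabla_A\psi}\cdot\ii\alpha\xi\big)+(\curl\alpha)^2+\lm(\Re\bar\psi\xi)^2-\lm w|\xi|^2 .
\]
It is unchanged when a gauge mode $\Gamma\chi=(\ii\chi\psi,\nabla\chi)$ is added to $u$. The adjoint of $\Gamma$ is $\Gamma^*u=\Im(\bar\psi\xi)-\dv\alpha$. As in \cite{GS}, we fix the gauge by setting $\tilde Q(u)=Q(u)+\|\Gamma^*u\|_2^2$. Integration by parts gives
\be\label{Qt}
\begin{split}
\tilde Q(u)=\int&|\nabla_A\xi|^2-\lm w|\xi|^2+\lm(\Re\bar\psi\xi)^2+(\Im\bar\psi\xi)^2\\
&+|\nabla\alpha|^2+f^2|\alpha|^2+4\alpha\cdot\Im\big(\overline{\nabla_A\psi}\,\xi\big).
\end{split}
\ee
Let $L$ be the associated self-adjoint operator on the real Hilbert space $L^2$. Its domain is $H^2$ and its essential spectrum is $[1,\infty)$. Since $\Gamma^*\Gamma=-\Delta+f^2$ is positive definite, the index and nullity of $L$ equal those of $Q$ modulo gauge modes. Translations contribute two dimensions to $\ker L$. The vortex is \emph{nondegenerate} if $\dim\ker L=2$. We shall use the result of \cite[\S7]{GS} that
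\be\label{GSb}
\ind L\ge2(n-1)\qquad\mbox{for all }\lm>1 .
\ee

Identify $\R^2$ with $\mathbb C$. The operator $L$ commutes with the rotations
\[
(\xi,\alpha)\mapsto\big(\re^{-\ii n\phi}\xi(\re^{\ii\phi}x),\ \re^{-\ii\phi}\alpha(\re^{\ii\phi}x)\big)
\]
and with the reflection $(\xi,\alpha)\mapsto(\overline{\xi(\bar x)},-\overline{\alpha(\bar x)})$. Let $X_0$ be the rotation-invariant subspace. For $m\ge1$ let $X_m$ consist of the pairs
\be\label{Xm}
\xi=p\,\re^{\ii(n-m)\theta}+q\,\re^{\ii(n+m)\theta},\qquad
\alpha=\ii\re^{\ii\theta}\big(\sigma\re^{-\ii m\theta}+\tau\re^{\ii m\theta}\big),
\ee
where $p,q,\sigma,\tau$ are real radial functions. Then $L^2$ is the orthogonal sum of $X_0$, the spaces $X_m$, and their rotations through the angles $\pi/(2m)$. All these spaces reduce $L$. Writing $L_m=L|_{X_m}$, we have
\be\label{sum}
\ind L=\ind L_0+2\sum_{m\ge1}\ind L_m ,
\ee
and the same formula holds for the nullity.

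Our results are as follows.

\begin{theorem}\label{th1}
Let $\lm>1$ be different from the square of an odd integer, and let $K$ be the number of odd positive integers smaller than $\sqrt\lm$. There are constants $C,\Lambda,n_0$, depending only on $\lm$, such that the following hold for $n\ge n_0$.
\begin{enumerate}
\item The Morse index of the $n$-vortex satisfies
\be
|\ind L-2Kn|\le C\sqrt n .
\ee
\item If $m\ge\Lambda\sqrt n$, then $L_m$ is invertible and
\be\label{indm}
\ind L_m=\min\{K,(n+K-m)_+\}.
\ee
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th2}
If $1<\lm\le7/6$, then for every $n\ge1$ the $n$-vortex is nondegenerate and its Morse index is exactly $2(n-1)$.
\end{theorem}

\begin{theorem}\label{th3}
Let $k\ge1$ be an integer and $0<\delta<1$. For every sufficiently large $n$ there is a coupling $\lm_*$ with $|\lm_*-(2k+1)^2|\le\delta$ at which the $n$-vortex is degenerate. Moreover, there are couplings $\lm_j\to\lm_*$ and smooth finite-energy solutions $(\psi_j,A_j)$ of \eqref{GL} with $\lm=\lm_j$ which have the following properties.
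\begin{enumerate}
\item The function $\psi_j$ has exactly $n$ zeros. They are the vertices of a regular $n$-gon, and each is a nondegenerate zero of index $+1$.
\item The magnetic field $\curl A_j$ is positive everywhere.
\item The difference between $(\psi_j,A_j)$ and the $n$-vortex at $\lm_*$ tends to zero in $H^2$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem 3.1}

We first estimate the profile. We then enclose $L$ between two scalar magnetic Schr\"odinger operators and count their negative eigenvalues.

\subsection{The profile}

The first lemma holds in every degree. The sign of $d$ is known from \cite{GS}; we include its proof.

\begin{lemma}\label{prof}
For all $n\ge1$ and $r>0$,
\be
0<d<\vep,\qquad w<B<v,\qquad 0<S\le\frac\vep4(2-f^2).
\ee
\end{lemma}

\proof Put $\rho(r)=rf^2\exp\int_0^rd$ and $F=\rho d$. By \eqref{ode} and \eqref{dS},
\[
F(0)=0,\qquad F'=\rho N,\qquad N'=f^2(d-\vep y).
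\]
Suppose that $F(r_0)\le0$ for some $r_0>0$. The minimum of $F$ on $[0,r_0]$ is attained at some $r_1>0$, where $d\le0$ and $N\le0$. Since $N'<0$ as long as $d\le0$, both $F$ and $N$ are negative and decreasing for $r>r_1$. This contradicts $N(\infty)=0$. Hence $d>0$, and so $S>0$.

The functions $B-w$ and $v^2-B^2$ vanish at infinity and satisfy
\[
(B-w)'=-f^2d<0,\qquad (v^2-B^2)'=-2v^2/r-4vBw<0 .
\]
Thus $w<B<v$, and in particular $N<\vep w$. At a maximum point of $d$, equation \eqref{dS} gives $vd<N<\vep v$, so that $d<\vep$.

Finally, $vB>yw$ and \eqref{dS} give
\[
(r^2f^2S)'\le2\vep r^2wff'=\vep r^2\big(f^2/2-f^4/4\big)' .
\]
The function $f^2/2-f^4/4$ is increasing, so integration yields the upper bound for $S$.\qed

For the rest of this section $\lm$ ranges over a compact subset of $(1,\infty)$ and $n$ is large. The positive constants $c,C$ depend only on that compact set and may change from line to line. Put
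\[
B_0=B(0),\qquad R=\sqrt{2n/B_0},\qquad v_0=\frac nr-\frac{B_0r}2,\qquad \omega(r)=\re^{-c(R-r)^2}.
\]
The next lemma is a coarse form of the giant vortex asymptotics of \cite{Bol,AS}.

\begin{lemma}\label{giant}
We have $0<H_c-B_0\le C/\sqrt n$, so that $R\asymp\sqrt n$. Furthermore,
\begin{align}
f+fv\le C\omega,\quad 0\le v-v_0\le C\omega&\qquad\mbox{for }r\le R,\label{in}\\
v+w\le\frac C{1+r-R}&\qquad\mbox{for }r\ge R.\label{out}
\end{align}
\end{lemma}

\proof By \eqref{ode}, the function $\Pi=B^2-\lm w^2-f^2S$ satisfies $\Pi'=2f^2S/r$. For $n\ge2$ this gives
\be\label{poh}
H_c^2-B_0^2=2\int_0^\infty\frac{f^2S}r\ud r>0 .
\ee
Since $B_0\ge w(0)=1/2$, we already have $R\asymp\sqrt n$.

The field $B$ is decreasing, and therefore
\be\label{vv0}
v-v_0=\frac1r\int_0^r(B_0-B(s))\,s\ud s\ge0 .
\ee
For $r\le R$ it follows that $y\ge v_0-\vep\ge B_0(R-r)-\vep$. Integrating from $r$ to $R$ gives $f\le C\omega$. Next,
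\[
B_0-B(r)=\int_0^rf^2(y+d)\ud s\le\frac{f^2}2+\vep\int_0^rf^2\ud s\le C\omega ,
\]
so \eqref{vv0} yields $v-v_0\le C\omega$. On $[R/2,R]$ we now have $v\le C(1+R-r)$, and hence $fv\le C\omega$. On $(0,R/2]$ we have $v\le n/r$ and $y\ge n/(2r)$. There $f(r)\le f(R/2)(2r/R)^{n/2}$, which gives
\be\label{deep}
fv+f/r\le C\re^{-cn}\qquad\mbox{for }r\le R/2 .
\ee
This proves \eqref{in}. In particular $v(R)\le C$.

Since $(rv)'=-rB$, we have $\int_R^\infty Br\ud r=Rv(R)$. By monotonicity, $w(r)<B(r)\le v(R)/(r-R)$ for $r>R$. Hence $f^2\ge1/2$ for $r\ge R+C$. For such $r$, as $v$ is decreasing,
\[
v(r+1)\le2\int_r^{r+1}f^2v\ud s\le2B(r).
\]
This proves \eqref{out}.

Return to \eqref{poh}. The integral over $(0,R)$ is at most $C/R$, by $S\le\vep/2$, \eqref{in} and \eqref{deep}. The integral over $(R,\infty)$ is at most $v(R)B(R)/R$, because $f^2S\le f^2v^2=-vB'$. The estimate for $B_0$ follows.\qed

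\subsection{Comparison with scalar operators}

\begin{lemma}\label{cmp}
There are radial functions $U^\pm$ and a constant $C_1$ such that
\be\label{U}
|U^\pm|\le C,\qquad \Big|U^\pm+\frac\lm2\Big|\le C\omega\ \mbox{ for }r\le R,\qquad U^\pm\ge\frac12\ \mbox{ for }r\ge R+C_1,
\ee
and such that, for all $(\xi,\alpha)\in H^1$,
\begin{align}
\tilde Q(\xi,0)&\le\int|\nabla_A\xi|^2+U^+|\xi|^2,\label{up}\\
\tilde Q(\xi,\alpha)&\ge\int|\nabla_A\xi|^2+U^-|\xi|^2+\frac14\int|\nabla\alpha|^2+f^2|\alpha|^2.\label{low}
\end{align}
\end{lemma}

\proof For \eqref{up} take $U^+=\lm f^2-\lm w$. For \eqref{low} we first show that
\be\label{poin}
\int_{r<R}\omega|\alpha|^2\le C\int|\nabla\alpha|^2+f^2|\alpha|^2 .
\ee
Along each ray, for $r<r_1$,
\[
|\alpha(r)|^2\le2|\alpha(r_1)|^2+2\ln\frac{r_1}r\int_0^\infty|\partial_s\alpha|^2s\ud s .
\]
Multiply by $\omega r$, integrate over $r<R$, and use $r\ln(r_1/r)\le r_1-r$. Then average $r_1$ over an interval $[R+C,R+C+1]$ on which $f^2\ge1/2$, and integrate in $\theta$. This gives \eqref{poin}.

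Since $y<v$, the last term of \eqref{Qt} is bounded in absolute value by $6fv|\alpha||\xi|$. For $r\ge R$ this is at most $\frac12f^2|\alpha|^2+18v^2|\xi|^2$. For $r<R$ it is at most $\kappa\omega|\alpha|^2+C\kappa^{-1}\omega|\xi|^2$, for any $\kappa>0$. Fix $\kappa$ so small that, by \eqref{poin}, the term $\kappa\omega|\alpha|^2$ costs at most a quarter of $\int|\nabla\alpha|^2+f^2|\alpha|^2$. Then \eqref{low} holds with $U^-=f^2-\lm w-W$, where $W=C\omega$ for $r<R$ and $W=18v^2$ for $r\ge R$. Lemma \ref{giant} gives \eqref{U}.\qed

On functions $p(r)\re^{\ii j\theta}$, the scalar forms in \eqref{up} and \eqref{low} equal $2\pi$ times
\[
h_j^\pm(p)=\int_0^\infty\Big\{p'^2+\Big[\Big(v+\frac{j-n}r\Big)^2+U^\pm\Big]p^2\Big\}r\ud r .
\]
In view of \eqref{Xm} and the min-max principle, we obtain two counting rules for $m\ge1$.
\begin{itemize}
\item[(a)] $L_m$ has at least as many negative eigenvalues as $h^+_{n-m}$.
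\item[(b)] $L_m$ has at most as many nonpositive eigenvalues as $h^-_{n-m}\oplus h^-_{n+m}$.
\end{itemize}
Rule (b) holds for $m=0$ as well.

\subsection{Counting the eigenvalues}

Write
\[
E_k=(2k+1)H_c-\frac\lm2=\frac{\sqrt\lm}2\big(2k+1-\sqrt\lm\big),\qquad k\ge0 .
\]

\begin{lemma}\label{bulk}
For each $\kappa>0$ there is $\Lambda$ such that the following holds for large $n$ and all $m\ge\Lambda\sqrt n$. The potential of $h^-_{n+m}$ is at least $1/2$. The min-max values $\nu_0^\pm\le\nu_1^\pm\le\cdots$ of $h^\pm_{n-m}$ in $L^2(r\ud r)$ satisfy
\be\label{ev}
\Big|\min\Big\{\nu_i^\pm,\frac14\Big\}-\min\Big\{E_{i+(m-n)_+},\frac14\Big\}\Big|\le\kappa,\qquad i\ge0 .
\ee
\end{lemma}

\proof The first assertion follows from \eqref{U}, since $(v+m/r)^2\ge c\Lambda^2$ for $r\le R+C_1$.

Let $h$ be either of the forms $h^\pm_{n-m}$, with potential $P=(v-m/r)^2+U^\pm$. Let $h^0$ be the form with potential
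\[
P^0=\Big(v_0-\frac mr\Big)^2-\frac\lm2=\Big(\frac{n-m}r-\frac{B_0r}2\Big)^2-\frac\lm2 .
\]
This is the Landau Hamiltonian with field $B_0$ and angular momentum $n-m$, shifted by $-\lm/2$. Its eigenvalues are $(2k+1)B_0-\lm/2$ with $k\ge(m-n)_+$, each simple.

Fix a large number $T$. By \eqref{in} and \eqref{U},
\be\label{PP}
|P-P^0|\le\frac CT\big(\min\{P,P^0\}+C\big)\qquad\mbox{for }r\le R-T .
\ee
For $R-2T\le r\le2R$, both $v$ and $v_0$ are bounded above by a constant depending on $T$, whereas $m/r\ge c\Lambda$. For $r\ge2R$ we have $U^\pm\ge1/2$ and $v_0\le-cR$. Thus, if $\Lambda$ is large in terms of $T$, and $n$ is large,
\be\label{PP2}
P\ge\frac12,\qquad P^0\ge\frac12\qquad\mbox{for }r\ge R-2T .
\ee

Choose $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $r\le R-2T$, $\chi_1=0$ for $r\ge R-T$, and $|\chi_1'|+|\chi_2'|\le C/T$. The IMS localization formula \cite{CFKS}, together with \eqref{PP} and \eqref{PP2}, gives
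\[
h(p)\ge\Big(1-\frac CT\Big)h^0(\chi_1p)+\frac12\|\chi_2p\|^2-\frac CT\|p\|^2 .
\]
The same inequality holds with $h$ and $h^0$ interchanged. The map $p\mapsto(\chi_1p,\chi_2p)$ is an isometry, and both forms are bounded below by $-C$. Hence their min-max values, truncated at $1/4$, differ by at most $C/T$. Since $B_0\to H_c$, we obtain \eqref{ev} by taking $T$ large.\qed

\begin{lemma}\label{wall}
Fix $\Lambda$. For large $n$ and $0\le m\le\Lambda\sqrt n$, the number of nonpositive eigenvalues of $h^-_{n\pm m}$ is bounded independently of $n$ and $m$.
\end{lemma}

\proof For $r\le R-T$ we have $rv\ge rv_0\ge B_0RT/2$, so that
\[
v\pm\frac mr\ge\frac{B_0T}2-\frac{\Lambda\sqrt n}R ,
\]
provided the right-hand side is positive. Choose $T=T(\Lambda)$ large. By \eqref{U}, the potential is then at least $1/2$ outside $[R-T,R+C_1]$ and at least $-C$ inside. This interval has bounded length, and the weight $r$ varies on it by a factor of at most two. Neumann bracketing proves the lemma.\qed

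Now let $\lm$ and $K$ be as in Theorem \ref{th1}. Then $E_k<0$ for $k<K$ and $E_k>0$ for $k\ge K$. Apply Lemma \ref{bulk} with $\kappa<\min\{1/4,\min_k|E_k|\}$. For $m\ge\Lambda\sqrt n$, rules (a) and (b) show that $L_m$ has no kernel and that its index is the number of integers $k$ with $(m-n)_+\le k<K$. This is \eqref{indm}. By Lemma \ref{wall} and rule (b), the remaining $O(\sqrt n)$ sectors have bounded index. Inserting these counts in \eqref{sum} proves Theorem \ref{th1}.

\section{Proof of Theorem 3.2}

We shall show that $L$ has at most $2n$ nonpositive eigenvalues. In this section $n\ge1$ is arbitrary.

\subsection{Gauge-invariant form of the second variation}

Away from the origin write
\[
\xi=\psi(\eta+\ii\chi),\qquad V=\nabla\chi-\alpha ,
\]
with $\eta,\chi$ real. Let $\mathcal D$ be the space of smooth pairs $u$ with compact support in $\R^2\setminus\{0\}$. It is dense in $H^1$, also within each sector. The map $u\mapsto f\eta$ is bounded on $L^2$.

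For $u\in\mathcal D$, gauge invariance allows us to replace $(\xi,\alpha)$ by $(\psi\eta,-V)$. Using the equation $-\Delta f+v^2f=\lm wf$, we find
\be\label{Qg}
Q(u)=\int f^2\big(|\nabla\eta|^2+\lm f^2\eta^2+4v\eta V_\theta+|V|^2\big)+(\curl V)^2 .
\ee

The second assertion of the next lemma is due to Gustafson and Sigal \cite{GS}. We give a short proof for completeness.

\begin{lemma}\label{zero}
Let $\lm>1$ and $0\ne u\in H^1$. Then $\tilde Q(u)>0$ if $\eta\equiv0$, and also if $u\in X_0$.
\end{lemma}

\proof Suppose that $\eta\equiv0$. Approximating $u$ by elements of $\mathcal D$ with $\eta\equiv0$, we get $Q(u)\ge\int f^2|V|^2$ from \eqref{Qg}. If $\tilde Q(u)\le0$, then $\alpha=\nabla\chi$ and $\Gamma^*u=0$. Thus $\chi\in H^1$ solves $-\Delta\chi+f^2\chi=0$, and $u=0$.

Next let $u\in X_0\cap\mathcal D$ and write $V_\theta=-v\gamma$. Since $(v'+v/r)'=f^2v$, formula \eqref{Qg} gives
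\[
Q(u)\ge\int f^2\eta'^2+\lm f^4\eta^2-4f^2v^2\eta\gamma+v^2\gamma'^2 .
\]
By \eqref{ode} and \eqref{dS}, the positive functions $\hat\eta=ry$ and $\hat\gamma=rB/v$ satisfy
\begin{align*}
-\tfrac1r(rf^2\hat\eta')'+\lm f^4\hat\eta-2f^2v^2\hat\gamma&=2\lm f^2w,\\
-\tfrac1r(rv^2\hat\gamma')'-2f^2v^2\hat\eta&=2f^2v^2 .
\end{align*}
Multiply these equations by $\eta^2/\hat\eta$ and $\gamma^2/\hat\gamma$, respectively. Picone's inequality and the bound $2\eta\gamma\le\hat\gamma\eta^2/\hat\eta+\hat\eta\gamma^2/\hat\gamma$ yield
\[
Q(u)\ge\int2\lm f^2w\,\eta^2/\hat\eta .
\]
By Fatou's lemma this holds for all $u\in X_0\cap H^1$. If $\tilde Q(u)\le0$, it forces $\eta\equiv0$, and the first part applies.\qed

We now complete squares in the manner of Bogomol'nyi \cite{Bo}. For $u\in\mathcal D$ put
\[
V^\perp=-V_\theta e_r+V_re_\theta,\qquad Z=\nabla\eta+V^\perp,\qquad G=f^2\eta-\curl V .
\]
Since $\dv V^\perp=-\curl V$, these quantities are related by
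\be\label{G}
(-\Delta+f^2)\eta=G-\dv Z .
\ee
Integration by parts gives
\[
-2\int f^2\nabla\eta\cdot V^\perp=-\int2f^2\eta\curl V+4f^2y\eta V_\theta .
\]
Hence \eqref{Qg} becomes
\[
Q(u)=\int f^2|Z|^2+G^2+\vep f^4\eta^2+4f^2d\,\eta V_\theta .
\]
Substitute $V_\theta=\partial_r\eta-Z_r$, and note that $(rf^2d)'=rf^2(N-d^2)$ by \eqref{dS}. We arrive at the identity
\be\label{bog}
Q(u)=\int f^2|Z|^2+G^2-4f^2d\,\eta Z_r+f^2\eta^2\big(\vep f^2-2N+2d^2\big).
\ee

From now on $\vep\le1/6$. We have $4d|\eta Z_r|\le\frac25|Z|^2+10d^2\eta^2$. By Lemma \ref{prof}, $2N+8d^2\le\vep+8\vep^2\le7/18$. Therefore
\be\label{Qlow}
Q(u)\ge\frac35\int\big(f^2|Z|^2+G^2\big)-\frac7{18}\int f^2\eta^2 .
\ee

\subsection{A constrained inequality}

We use \eqref{G} to control the last term of \eqref{Qlow}. The argument is a commutator estimate followed by duality, as in H\"ormander's $L^2$ method \cite{Ho}.

\begin{lemma}\label{hor}
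Let $\beta$ be a smooth real function which vanishes near the origin and decays exponentially together with its first two derivatives. Then
\be
\int\frac{(-\Delta\beta+f^2\beta)^2}{f^2}\ge\frac7{10}\int\Big(\frac{|\nabla\beta|^2}{f^2}+\beta^2\Big).
\ee
\end{lemma}

\proof Let $\varphi=\ln f$ and $M=-2\Delta\varphi=2\lm w-2S$. Lemma \ref{prof} gives
\be\label{M}
M\ge1-\Big(1+\frac\vep2\Big)f^2\ge1-\frac{13}{12}f^2 .
\ee
We claim that
\be\label{two}
\int\frac{(\Delta\beta)^2}{f^2}\ge\int\frac{M|\nabla\beta|^2}{f^2},\qquad
\int\frac{|\nabla\beta|^2}{f^2}\ge\int\frac{M\beta^2}{f^2}.
\ee
For the first inequality, set $\bar\partial=\partial_1+\ii\partial_2$, $D=\bar\partial+(\bar\partial\varphi)$, and $\Phi=(\partial_1\beta-\ii\partial_2\beta)/f$. Then $D\Phi=\Delta\beta/f$ and $D^*D-DD^*=M$. For the second, write $\beta=f^2\zeta$ and integrate the identity
\[
\frac{|\nabla\beta|^2}{f^2}=f^2|\nabla\zeta|^2+2\nabla(f^2\zeta^2)\cdot\nabla\varphi .
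\]

Since $M+2f^2\ge1$, the first inequality of \eqref{two} gives
\[
\int\frac{(-\Delta\beta+f^2\beta)^2}{f^2}=\int\frac{(\Delta\beta)^2}{f^2}+2|\nabla\beta|^2+f^2\beta^2\ge\int\frac{|\nabla\beta|^2}{f^2}+f^2\beta^2 .
\]
By the second inequality and \eqref{M},
\[
\int\frac3{10}\frac{|\nabla\beta|^2}{f^2}+\Big(f^2-\frac7{10}\Big)\beta^2\ge\int\Big(f^4-\frac{41}{40}f^2+\frac3{10}\Big)\frac{\beta^2}{f^2}.
\]
The right-hand side is nonnegative because $(41/40)^2<6/5$.\qed

Fix $m\ge1$. For $u\in X_m$, the function $\eta$ belongs to the Hilbert space
\[
\mathcal H_m=\{g(r)\cos m\theta\}\subset L^2(f^2\ud x).
\]
Let $\eta_m$ be the solution of $(-\Delta+f^2)\eta_m=0$ in $\R^2\setminus\{0\}$ which has this angular dependence and decays at infinity. It is unique up to a factor. The solution that is regular at the origin grows at infinity, so $\eta_m$ behaves like a nonzero multiple of $r^{-m}\cos m\theta$ near the origin. Thus $\eta_m\in\mathcal H_m$ exactly when $m\le n$.

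Let $\Pi_m$ be the orthogonal projection of $\mathcal H_m$ onto $\eta_m^\perp$ if $m\le n$, and the identity if $m>n$. Consider the smooth functions $g\in\mathcal H_m$ with compact support in $\R^2\setminus\{0\}$ which satisfy
\be\label{con}
\int f^2g\,\eta_m=0 .
\ee
They are dense in the range of $\Pi_m$. For $m>n$ this holds because the functional in \eqref{con} is unbounded, so that its kernel is dense.

For such $g$, solve the ordinary differential equation $(-\Delta+f^2)\beta=f^2g$ outward, starting from $\beta=0$ near the origin. By \eqref{con}, the Wronskian of $\beta$ and $\eta_m$ vanishes for large $r$. Hence $\beta$ is a multiple of $\eta_m$ there, and Lemma \ref{hor} applies. For $u\in X_m\cap\mathcal D$, equation \eqref{G} gives
\[
\Big|\int f^2\eta g\Big|^2=\Big|\int\beta G+\nabla\beta\cdot Z\Big|^2\le\frac{10}7\int f^2g^2\,\int\big(f^2|Z|^2+G^2\big).
\]
Take the supremum over $g$ of unit norm and use \eqref{Qlow}. We obtain
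\be\label{fin}
Q(u)\ge\frac{21}{50}\int f^2(\Pi_m\eta)^2-\frac7{18}\int f^2\eta^2 .
\ee
By density, \eqref{fin} holds on $X_m\cap H^1$.

Since $21/50>7/18$, inequality \eqref{fin} and Lemma \ref{zero} show that $\tilde Q(u)>0$ for every nonzero $u\in X_m\cap H^1$ with $\Pi_m\eta=\eta$. This is one linear constraint if $m\le n$, and no constraint if $m>n$. Consequently $L_m$ has at most one nonpositive eigenvalue for $1\le m\le n$, and none for $m>n$. By Lemma \ref{zero}, $L_0$ has none either. Thus
\[
\ind L+\dim\ker L\le2n .
\]
Together with \eqref{GSb} and $\dim\ker L\ge2$, this proves Theorem \ref{th2}.

\section{Proof of Theorem 3.3}

Let $I=[(2k+1)^2-\delta,(2k+1)^2+\delta]$, and denote the $n$-vortex at coupling $\lm$ by $z_\lm$. Let $Y\subset L^2$ be the subspace fixed by the reflection and by the rotation through $2\pi/n$. It is the sum of the reflection-invariant part of $X_0$ and the spaces $X_n,X_{2n},\dots$.

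\subsection{The gauge-fixed equation}

Define
\[
\mathcal F(u,\lm)=E_\lm'(z_\lm+u)+\Gamma\Gamma^*u ,
\]
where $\Gamma$ is formed with $z_\lm$. This is a smooth map of $u$ from $H^2$ to $L^2$. It respects the symmetries, vanishes at $u=0$, and has derivative $L$ there.

A small zero $u=(\xi,\alpha)$ of $\mathcal F$ gives a solution of \eqref{GL}. Indeed, $E_\lm'(z_\lm+u)$ is orthogonal to the gauge modes at $z_\lm+u$. Hence $g=\Gamma^*u$ satisfies
\[
-\Delta g+\big(f^2+\Re(\bar\psi\xi)\big)g=0 .
\]
This forces $g=0$ when $\|\xi\|_\infty$ is small. The solution has finite energy, and it is smooth by elliptic regularity.

By Lemma \ref{zero}, $L_0$ is invertible. The implicit function theorem therefore continues $z_\lm$ to symmetric solutions at nearby couplings. Their profiles remain positive, so by uniqueness they are the $n$-vortices. Thus $z_\lm$ depends continuously on $\lm$, with differences measured in $H^2$. The same is true locally in every $C^l$.

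\subsection{An eigenvalue crossing}

On $I$ we have $E_{k-1}\le-c$ and $E_{k+1}\ge c$. The value $E_k$ is positive at the left endpoint and negative at the right endpoint. Apply Lemma \ref{bulk} with a small $\kappa$, and take $n$ large. For $j\ge2$ the operator $L_{jn}$ is positive, because only the levels $E_i$ with $i\ge n$ occur in \eqref{ev}. The operator $L_0$ is positive too. By rules (a) and (b), the min-max values $\mu_0\le\mu_1\le\cdots$ of $L|_Y$ satisfy
\[
\mu_{k-1}(\lm)<0<\mu_{k+1}(\lm)\qquad\mbox{on }I ,
\]
and $\mu_k$ has opposite signs at the two endpoints. Any kernel of $L|_Y$ lies in $X_n$.

\begin{lemma}\label{centre}
If $n$ is large, $\lm\in I$, and $e=(\xi,\alpha)\in X_n$ is a nonzero solution of $Le=0$, then $\xi(0)\ne0$.
\end{lemma}

\proof Normalize $\|e\|_2=1$ and use the notation of \eqref{Xm}, so that $\xi=p+q\re^{2\ii n\theta}$. Write $A_\theta=n/r-v$. The potential of $h_0^-$ is $A_\theta^2+U^-$. By \eqref{in} we have $A_\theta\ge r/4-C$ for $r\le R$, and $rA_\theta$ is increasing. Hence, by \eqref{U}, this potential is at least $1/2$ for $r\ge r_0$, where $r_0$ does not depend on $n$. The potential of $h^-_{2n}$ is at least $1/2$ everywhere. The angular frequencies of $\alpha$ are $\pm n+1$, and $(n-1)^2/r^2+f^2\ge1/2$ by \eqref{out}. Inserting these facts and $\tilde Q(e)=0$ in \eqref{low}, we find
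\be\label{mass}
\int_0^{r_0}p^2\,r\ud r\ge c .
\ee

The first component of $Le=0$ reads
\[
-\nabla_A^2\xi-\lm w\xi+\lm\psi\Re(\bar\psi\xi)+\ii\psi\Im(\bar\psi\xi)+2\ii\alpha\cdot\nabla_A\psi=0 .
\]
Take the angular mean and use \eqref{in}. On $(0,r_0)$ we obtain
\[
p''+\frac{p'}r=(A_\theta^2-\lm w)p+g,\qquad\|g\|_{L^2((0,r_0),\,r\ud r)}\le C\re^{-cn}.
\]
The coefficient of $p$ is bounded there independently of $n$. If $p(0)=\xi(0)=0$, then
\[
p(r)=\int_0^r\ln\frac rs\,\big[(A_\theta^2-\lm w)p+g\big](s)\,s\ud s .
\]
Gronwall's inequality gives $|p|\le C\re^{-cn}$ on $(0,r_0)$. This contradicts \eqref{mass} for large $n$.\qed

\subsection{The solutions and their zeros}

Fix a large $n$. The functions $\mu_i$ are continuous on $I$. We may therefore choose a compact interval $J\subset I$ such that $\mu_k$ has opposite signs at its endpoints and
\[
\max_J|\mu_k|<\min_I\min\{-\mu_{k-1},\mu_{k+1}\}.
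\]
On $J$, the eigenvalue $\mu_k(\lm)$ is simple and isolated. It has a normalized eigenfunction $e(\lm)$ which is continuous in $H^2$, and $L|_Y$ is invertible on $e(\lm)^\perp$.

We use the classical sign-change argument for bifurcation \cite{Kr}. For small $t$, the implicit function theorem solves the part of $\mathcal F(u,\lm)=0$ orthogonal to $e(\lm)$ in the form
\[
u=te(\lm)+O(t^2)\qquad\mbox{in }H^2\cap Y ,
\]
uniformly and continuously in $\lm\in J$. The remaining scalar equation is
\[
t\mu_k(\lm)+O(t^2)=0 .
\]
For each small $t>0$ its left-hand side has opposite signs at the endpoints of $J$. It thus has a root $\lm(t)$, and $\mu_k(\lm(t))=O(t)$.

Choose $t_j\to0$ such that $\lm_j=\lm(t_j)$ converges to some $\lm_*$. Then $Le(\lm_*)=0$ with $e(\lm_*)\in X_n$. The translation modes lie in the sector $m=1$, so the vortex at $\lm_*$ is degenerate. We obtain solutions
\[
(\psi_j,A_j)=z_{\lm_j}+(\xi_j,\alpha_j),
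\]
which satisfy assertion 3 of the theorem. Moreover, $\xi_j/t_j$ converges uniformly, and locally in $C^1$, to the first component of $e(\lm_*)$. By Lemma \ref{centre}, the limit has a value $b\ne0$ at the origin.

Let $f_j$ be the profile of $z_{\lm_j}$. At a zero of $\psi_j$ we have $f_j=|\xi_j|\le Ct_j$. Hence all zeros lie in a disk of radius $Ct_j^{1/n}$. In the complex variable $x$,
\[
t_j^{-1}\psi_j(t_j^{1/n}x)\longrightarrow c_*x^n+b\qquad\mbox{in }C^1_{\rm loc},
\]
where $c_*>0$. The limit is a polynomial with $n$ simple zeros, none at the origin. For large $j$, therefore, $\psi_j$ has exactly $n$ zeros, and its Jacobian is positive at each of them. Since $\psi_j$ is invariant under the rotation through $2\pi/n$, they form a regular $n$-gon. This proves assertion 1.

Finally, put $B_j=\curl A_j$. By elliptic regularity $B_j\to0$ at infinity. Away from the zeros of $\psi_j$, the second equation of \eqref{GL} gives
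\[
\dv\big(|\psi_j|^{-2}\nabla B_j\big)=B_j .
\]
At a zero, the same equation shows that $-\Delta B_j$ is twice the Jacobian of $\psi_j$, hence positive. If $B_j$ were nonpositive somewhere, it would attain a nonpositive minimum. This minimum cannot lie at a zero of $\psi_j$. At any other point the strong maximum principle would make $B_j$ constant, contrary to $\Delta B_j<0$ at the zeros. Hence $B_j>0$, and Theorem \ref{th3} is proved.

\section{Summary and comments}

We have shown that the answer to the question of \cite{Deg2} depends on the coupling. For $1<\lm\le7/6$, every symmetric vortex is nondegenerate and has index $2(n-1)$. For large $n$, each Landau level below $\lm/2$ contributes about $2n$ to the index, and degenerate couplings accumulate at every odd square from $9$ on. At such couplings the vortex can split into a static ring of $n$ vortices of the same sign. Long-range repulsion therefore does not exclude equilibria of like vortices.

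Several points remain open. Let $\lm_c$ be the supremum of the numbers $\lm_1$ such that the conclusion of Theorem \ref{th2} holds for all $n$ and all $\lm\in(1,\lm_1)$. Our results give $7/6\le\lm_c\le9$; we have not tried to optimize the lower bound. The term of order $\sqrt n$ in Theorem \ref{th1} comes from the modes attached to the edge of the normal core, and we have not computed it. Nor have we treated the index when $\lm$ is exactly an odd square. The polygons of Theorem \ref{th3} are small and require large $n$. It would be interesting to find the least $n$ for which vortices of one sign can be in equilibrium.

\end{document}
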